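# Global regularity of planar chemotaxis–Navier–Stokes systems without structural conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-dimensional chemotaxis–Navier–Stokes system with oxygen consumption has global, uniformly bounded classical solutions for all large data. The sensitivity may be any bounded matrix, unrelated to the consumption rate, and the oxygen may satisfy Neumann, Robin or Dirichlet conditions. The same conclusion holds for sensitivities as singular as $\chi/c$, for every $\chi$. It also holds for the fully parabolic signal-production model whenever the sensitivity tends to zero as $c\to\infty$. All three results rest on a linear theorem: a scale-invariant bound on the drift, of arbitrary size, prevents concentration of mass in the plane.

## 1. Results

Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain. We study

$$
\begin{cases}
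n_t+u\cdot\nabla n=\Delta n-\nabla\cdot\big(nS(x,n,c)\nabla c\big),\\
c_t+u\cdot\nabla c=\Delta c+F(n,c),\\
u_t+u\cdot\nabla u=\Delta u-\nabla P-n\nabla\phi,\qquad \nabla\cdot u=0,
\end{cases}\tag{1.1}
$$

with $(\nabla n-nS\nabla c)\cdot\nu=0$ and $u=0$ on $\partial\Omega$. Here $\phi\in W^{2,\infty}(\Omega)$, and $S$ is a $2\times2$ matrix of class $C^2$ in $x\in\overline\Omega$, $n\ge0$ and $c$. Let $k\in C^1([0,\infty))$ satisfy $k\ge0$ and $k(0)=0$. We treat three cases.

**(I) Consumption, bounded sensitivity.** $F=-nk(c)$, $S$ is defined for $c\ge0$, and $|S|\le\sigma(c)$ with $\sigma\in C([0,\infty))$. On $\partial\Omega$, either $c=\gamma$ or $\partial_\nu c=\mu(x)(\gamma-c)$, where $\gamma\ge0$ is constant and $\mu\ge0$ is smooth. The choice $\mu=0$ is the Neumann condition.

**(II) Consumption, singular sensitivity.** $F=-nk(c)$, $S$ is defined for $c>0$, and $|S|\le\sigma(c)/c$ with $\sigma\in C([0,\infty))$. On $\partial\Omega$, $\partial_\nu c=0$.

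**(III) Production.** $F=n-c$, $S$ is defined for $c>0$, and $|S|\le\sigma(c)$, where $\sigma\in C((0,\infty))$ and $\sigma(c)\to0$ as $c\to\infty$. On $\partial\Omega$, $\partial_\nu c=0$.

Let $\mathcal A$ be the Stokes operator in $L^2$. Fix $\alpha\in(\frac12,1)$ and put $\mathcal X=C(\overline\Omega)\times W^{1,4}(\Omega)\times D(\mathcal A^\alpha)$. We call $(n_0,c_0,u_0)\in\mathcal X$ *admissible* if $n_0,c_0\ge0$ and $n_0\not\equiv0$, with $c_0=\gamma$ on $\partial\Omega$ in the Dirichlet case and $\min c_0>0$ in (II) and (III).

**Theorem 1.** *In each of the cases (I), (II), (III) and for all admissible data, (1.1) has a unique solution in $C([0,\infty);\mathcal X)$ that is classical for $t>0$. It satisfies*

$$\sup_{t\ge1}\big(\|n(t)\|_\infty+\|c(t)\|_{W^{1,\infty}}+\|u(t)\|_\infty\big)<\infty .$$

*In case (II), also $\sup_{t\ge1}\|\nabla\log c(t)\|_\infty<\infty$.*

The fluid-free systems are included by taking $\phi=0$ and $u_0=0$. Physical constants are set to 1 only for notation, since the proof uses no exact cancellation between different equations.

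The next theorem concerns the Cauchy problem of Chae, Kang and Lee [CKL].

**Theorem 2.** *Let $\Omega=\mathbb R^2$, $S=\chi(c)I$ and $F=-nk(c)$. Assume that $j\ge3$, $\chi,k\in C^j([0,\infty))$, $k\ge0$, $k(0)=0$ and $\nabla\phi\in W^{j-1,\infty}$. Let $(n_0,c_0,u_0)\in H^{j-1}\times H^j\times H^j$, with $n_0,c_0\ge0$, $n_0\in L^1$ and $\nabla\cdot u_0=0$. Then the local solution of [CKL, Theorem 1] is global.*

Both theorems depend on the following result, which has no smallness assumption.

**Theorem 3.** *Let $\Omega$ be a bounded smooth planar domain. Let $n\ge0$ be a classical solution with mass $m$, on the time interval $[T-r_1^2,T]$, of*

$$n_t=\nabla\cdot(\nabla n-nb),\qquad(\nabla n-nb)\cdot\nu=0\ \text{ on }\partial\Omega.\tag{1.2}$$

*Suppose that*

$$\int_{T-r^2}^T\int_\Omega\Big(|b|-\frac Er\Big)_+^2\le E^2r^2\qquad\text{for all }0<r\le r_1.\tag{1.3}$$

*Then for every $\varepsilon>0$ there is $\lambda=\lambda(\varepsilon,E,m,r_1,\Omega)$ such that $\int_{\{n(T)>\lambda\}}n(T)\le\varepsilon$.*

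### Previously known results

**Case (I).** The model is due to Tuval et al. [T]. Large-data classical solutions were known for $S=\chi(c)I$ under conditions that produce an entropy. In [CKL], $\chi$ must be close to a multiple of $k$, and $\chi,k,\chi',k'\ge0$. Winkler [W2] requires $(k/\chi)'>0$, $(k/\chi)''\le0$ and $(\chi k)'\ge0$; see [JWZ] for nonconvex domains.

For matrix-valued $S$, classical solutions were known for small $\|c_0\|_\infty$ [LSWX, C], or for an elliptic signal equation without fluid [AKL]. For large data there were generalized solutions [W3], smooth after a waiting time [H]. Robin conditions were treated for the prototype $S=I$, $k(c)=c$ in [BT], and Dirichlet conditions under a smallness assumption in [WWX].

**Case (II).** With $S=\chi I/c$ and no fluid, this is the travelling-band model of Keller and Segel [KS]. In the plane, large-data solutions were known in a generalized sense [W4, F]. Classical solutions required small data or a regularized model, such as sublinear consumption [LV]; see the account in [F].

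**Case (III).** For $S=\chi I/c$ without fluid, global classical solutions were known for $\chi<1$ [W1] and for $\chi$ slightly above 1 [L]. Fujie and Senba showed that decay of a scalar sensitivity suffices if the signal equation is elliptic [FS1], and obtained parabolic results when the signal relaxes sufficiently fast [FS2]. Ahn and Hwang [AH] recently extended the elliptic result to matrix sensitivities and Navier–Stokes coupling.

Shi, Wang and Yang [SWY] recently settled the prototype consumption model in higher dimensions by localizing its entropy. No such entropy is known in the generality of (I)–(III). To my knowledge, large-data regularity was open in all three cases, even without fluid.

The decay assumption in (III) cannot be dropped, since solutions with $S=I$ can blow up [HV]. We make no claim about three dimensions.

### The idea

Suppose a definite mass is extremely concentrated at time $T$. For each scale $r$, we find a time in $[T-r^2,T]$ at which $n\gtrsim r^{-2}$ on a fixed fraction of some disc of radius $r$. A logarithmic estimate shows that the drift cannot empty this region by time $T$. So $n(T)$ has a tail as heavy as $|x|^{-2}$ over very many scales, which contradicts finite mass. We then verify (1.3) in each case.

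Testing with $1/(1+n)$ comes from [W3], and its combination with Trudinger's inequality appears in [H, AH]. Our unit-scale estimates in case (III) adapt [AH]. Section 5 uses Moser's logarithmic estimate [M] and an iteration modelled on proofs of backward Harnack inequalities [SY].

## 2. Preliminaries

Spatial integrals are over $\Omega$ unless indicated, and $\|\cdot\|_p$ is the $L^p(\Omega)$ norm.

**Geometry.** Put $\Omega_r(x)=\Omega\cap B_r(x)$ for $x\in\overline\Omega$. Fix $r_0\in(0,1]$ so small that, for $r\le2r_0$, each $\Omega_r(x)$ is star-shaped with respect to a disc of radius $r/8$. The scaled Poincaré and Sobolev inequalities then hold uniformly on these sets.

Let $\zeta_r$ be a radially nonincreasing cutoff centred at $x$, equal to 1 on $B_r(x)$, supported in $B_{2r}(x)$, with $|\nabla\zeta_r|\le2/r$. Write $\langle v\rangle_r=\int\zeta_r^2v\big/\int\zeta_r^2$. For $r\le r_0$,

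$$\int\zeta_r^2|v-\langle v\rangle_r|^2\le Cr^2\int\zeta_r^2|\nabla v|^2.\tag{2.1}$$

To see this, write $\zeta_r^2$ as an average of the indicators of $\Omega_\rho(x)$, $r\le\rho\le2r$. On each of these sets apply Poincaré's inequality, subtracting the mean over $\Omega_r(x)$.

**Logarithms of the density.** For $n\ge0$ with $\int n=m$ and for $r>0$, set

$$z_r=\log(1+r^2n),\qquad\theta_r=\frac{r^2n}{1+r^2n}.$$

Then $z_r\le r^2n$, $z_r^2\le r^2n$ and $\theta_r^2\le\min\{1,r^2n\}$. If $n$ solves (1.2), testing with $\zeta^2r^2/(1+r^2n)$ gives

$$\frac d{dt}\int\zeta^2z_r=\int(\zeta^2\nabla z_r-2\zeta\nabla\zeta)\cdot(\nabla z_r-\theta_rb).\tag{2.2}$$

**Trudinger's inequality.** For $r\le1$ put $\|v\|_{(r)}^2=\|\nabla v\|_2^2+r^{-2}\|v\|_2^2$. Extension to $\mathbb R^2$ and scaling give $\alpha_0,C>0$, depending only on $\Omega$, such that

$$\int\big(e^{\alpha_0v^2}-1\big)\le Cr^2\qquad\text{if }\|v\|_{(r)}\le1.\tag{2.3}$$

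A consequence is

$$\int n|v|\le C(m,\Omega)\,\|v\|_{(r)}\big(1+\|\nabla z_r\|_2\big).\tag{2.4}$$

Indeed, apply $\xi\eta\le\xi\log(1+\xi)+e^\eta-1$ with $\xi=r^2n$ and $\eta=\alpha_0v^2/\|v\|_{(r)}^2$. With Cauchy–Schwarz this gives $\int n|v|\le C\|v\|_{(r)}(1+\int nz_r)^{1/2}$. Taking $v=z_r$ and using $r^{-2}\int z_r^2\le m$ bounds the last factor by $C(1+\|\nabla z_r\|_2)$.

**Heat kernels.** For the homogeneous Dirichlet, Robin or Neumann condition and $0<\tau\le2$, the heat kernel satisfies [EI]

$$p(\tau,x,y)+\sqrt\tau\,|\nabla_xp(\tau,x,y)|\le C\tau^{-1}e^{-|x-y|^2/(C\tau)}.\tag{2.5}$$

By symmetry the same holds for $\nabla_yp$. The Neumann kernel also satisfies $p\ge C^{-1}\tau^{-1}e^{-C|x-y|^2/\tau}$ [GS]. In terms of the Neumann kernel, (1.2) reads

$$n(t)=e^{\tau\Delta}n(t-\tau)+\int_{t-\tau}^t\int\nabla_yp(t-t',\cdot,y)\cdot(nb)(y,t')\,dy\,dt'.\tag{2.6}$$

**Riccati comparison.** If $R^2Z'\le-\kappa Z_+^2+K$ on an interval of length $R^2$, with $\kappa>0$, then $Z\le C(\kappa,K)$ at the right endpoint, whatever the initial value.

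## 3. Proof of Theorem 3

We may assume $r_1\le r_0$. In this section $C$ depends only on $E,m,\Omega$. The positive constants $L,\beta_1,\beta_2,\beta,\eta$ may also depend on $\varepsilon$. None depends on $r$.

We measure concentration by

$$\delta_R(t)=m-R^{-2}\int z_R(t)=\int n\,h(R^2n),\qquad h(s)=1-\frac{\log(1+s)}s .$$

The function $h$ increases from 0 to 1, satisfies $h(s)\le s/2$, and is at least $\frac12$ for $s\ge3$. In particular $0\le\delta_R\le m$, and $\delta_R$ increases with $R$.

**Step 1: concentration cannot appear suddenly.** By (2.2) with $\zeta=1$,

$$\delta_R'+\frac1{2R^2}\int|\nabla z_R|^2\le\frac1{2R^2}\int\theta_R^2|b|^2 .$$

Let $r\le R\le r_1$ and $\rho=\sqrt{rR}$. Pointwise,

$$\theta_R^2|b|^2\le2(|b|-E/\rho)_+^2+2E^2\rho^{-2}R^2n .$$

Applying (1.3) at the intermediate scale $\rho$ gives

$$\int_{T-r^2}^T\int\theta_R^2|b|^2\le2C_1rR,\qquad C_1=E^2(1+m).$$

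Hence

$$\delta_R(T)\le\delta_R(t)+C_1r/R\qquad\text{for }t\in[T-r^2,T].\tag{3.1}$$

Taking $R=r$, we also find a time $t_r\in[T-r^2,T]$ with

$$\|z_r(t_r)\|_{(r)}\le C.\tag{3.2}$$

Put $L=1+2C_1/\varepsilon$. In Steps 2 and 3 we find $\eta>0$ such that, for every $r\le r_1/L$,

$$\delta_{Lr}(T)\ge\varepsilon\quad\Longrightarrow\quad\frac1r\int_{\{r^2n(T)>\eta\}}\Big(\frac{n(T)}\eta\Big)^{1/2}\ge1.\tag{3.3}$$

**Step 2: a well-filled disc at time $t_r$.** Assume $\delta_{Lr}(T)\ge\varepsilon$. Write $q=r^2n(t_r)$ and $z=\log(1+q)$. By (3.1), $\delta_{Lr}(t_r)\ge\varepsilon/2$. Since $h(s)\le s/2$,

$$r^{-2}\int q^2\ge\varepsilon/L^2 .$$

Also $r^{-2}\int q=m$, and (2.3) with (3.2) gives $r^{-2}\int q^3\le C$. For every $\kappa>0$ we have $q^2\le\kappa q+\kappa q^3+C_\kappa z^3$. Choosing $\kappa$ small yields

$$r^{-2}\int z^3\ge\beta_1 .$$

Cover $\Omega$ by sets $D_i=\Omega_r(x_i)$ of bounded overlap. By the Hölder and Sobolev inequalities,

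$$r^{-2}\int_{D_i}z^3\le C\Big(r^{-2}\int_{D_i}z\Big)^{1/3}\Big(\int_{D_i}|\nabla z|^2+r^{-2}z^2\Big)^{4/3}.$$

By (3.2), the sum over $i$ of the last factors is at most $C$. So $r^{-2}\int_{D_i}z\ge\beta_2$ for some $i$. Since $r^{-2}\int z^2\le m$, Cauchy–Schwarz shows that $z\ge\beta_2/(2\pi)$ on a subset of $D_i$ of measure at least $\beta_2^2r^2/(4m)$. As $q\ge z$, there are $x\in\overline\Omega$ and $\beta>0$ with

$$\big|\Omega_r(x)\cap\{r^2n(t_r)\ge\beta\}\big|\ge\beta r^2.\tag{3.4}$$

**Step 3: the disc cannot be emptied.** For $\eta>0$ let $Z=\log(1+r^2n/\eta)$, that is, $Z=z_{r/\sqrt\eta}$. By (2.2) and Young's inequality,

$$\frac d{dt}\int\zeta_r^2Z\ge-C\int\big(|\nabla\zeta_r|^2+\zeta_r^2|b|^2\big),$$

with $C$ independent of $\eta$. Integrating over $[t_r,T]$ and using (1.3) and (3.4),

$$\int\zeta_r^2Z(T)\ge\big(\beta\log(1+\beta/\eta)-C\big)r^2 .$$

Fix $\eta$ so small that the right side is at least $(4\pi+1)r^2$. The set $\{r^2n(T)\le\eta\}$ contributes at most $4\pi r^2$ to the left side. On its complement we use $\log(1+s)\le\sqrt s$. This proves (3.3).

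**Step 4: counting scales.** Fix an integer $J>2m/\eta$ and put $\varrho=2^{-J}r_1$. Suppose $\delta_\varrho(T)\ge\varepsilon$. By monotonicity, (3.3) applies to each $r=2^{-i}r_1/L$ with $0\le i\le J$.

At a fixed point of $\Omega$, the sum of $1/r$ over those $r$ with $r^2n(T)>\eta$ is at most $2(n(T)/\eta)^{1/2}$. Summing (3.3) therefore gives

$$J+1\le\frac2\eta\int n(T)=\frac{2m}\eta,$$

a contradiction. Thus $\delta_\varrho(T)<\varepsilon$, and so $\int_{\{n(T)>3\varrho^{-2}\}}n(T)\le2\varepsilon$. Since $\varepsilon$ was arbitrary, the theorem follows. ∎

## 4. Local theory and estimates at unit scale

### Local solutions and conventions

Local existence and uniqueness follow from the usual contraction argument in $C([0,T];\mathcal X)$; compare [W2, Lemma 2.1]. For $n$ one uses (2.6) with

$$b=u+S\nabla c,$$

which incorporates the no-flux condition. By (2.5), the spatial integral operator in (2.6) maps $L^4$ to $C(\overline\Omega)$ with norm at most $C(t-t')^{-3/4}$. For $c$ (or $c-\gamma$) and $u$ one uses the heat and Stokes semigroups.

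Parabolic Hölder and Schauder estimates make the solution classical for $t>0$. The maximum principle gives $n,c\ge0$, and $\int n=m$ is constant. If the maximal time $T_*$ is finite, then the $\mathcal X$-norm is unbounded or, in (II) and (III), $\|1/c\|_\infty$ is unbounded.

After a small shift in time, the solution is classical on $\overline\Omega\times[0,T_*)$. Fix $0<\tau_0<\min\{1,T_*\}$, and decrease $r_0$ so that $8r_0^2\le\tau_0$. From now on, constants may depend on the problem, on $\tau_0$ and on the solution on $[0,\tau_0]$. They do not depend on the time, point or scale under consideration.

We write $h\in L^1_{ul}$ if $\int_Ih$ is bounded over all intervals $I\subset[0,T_*)$ of length at most 1. Let $U(t,s)$ be the evolution operator of $v_t+u\cdot\nabla v=\Delta v$, with the homogeneous version of the boundary condition for $c$.

In (I) and (II), $c$ is bounded by the maximum principle. In (II) we put $g=nk(c)/c$. Then $0\le g\le Cn$, $|S\nabla c|\le C|\nabla\log c|$, and

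$$(\log c)_t+u\cdot\nabla\log c=\Delta\log c+|\nabla\log c|^2-g.\tag{4.1}$$

In (III), $\int c$ is bounded. We also need a lower bound for $c$, which we obtain as in [AH, Lemma 2.2]. Since $u$ is divergence free, Nash's inequality, duality and Poincaré's inequality give

$$\Big\|U(t,s)v-\frac1{|\Omega|}\int v\Big\|_\infty\le Ce^{-(t-s)/C}\|v\|_1\qquad(t-s\ge2),$$

with $C$ independent of $u$. So $U(t,s)n(s)\ge m/(2|\Omega|)$ once $t-s$ exceeds a constant. The formula

$$c(t)=e^{-t}U(t,0)c(0)+\int_0^te^{-(t-s)}U(t,s)n(s)\,ds$$

then gives $c\ge c_*>0$. In particular, $S$ is bounded along the solution in (III), as it is in (I).

Finally, $\theta_r\nabla z_r$ is a gradient, so $u$ drops out of (2.2) when $\zeta=1$. For every time interval $I$ we obtain

$$\int_I\int|\nabla z_r|^2\le2mr^2+\int_I\int\theta_r^2|S\nabla c|^2.\tag{4.2}$$

### Basic bounds

**Lemma 4.** *In all three cases, $\|\nabla z_1\|_2^2\in L^1_{ul}$. In case (II), the mean $a(t)=|\Omega|^{-1}\int\log c(t)$ satisfies $\int c(t)\le Ce^{a(t)}$.*

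*Proof.* **(I)** Testing with $c-\gamma$ gives $\frac12\frac d{dt}\|c-\gamma\|_2^2+\|\nabla c\|_2^2\le Cm$. Now use (4.2).

**(II)** Put $y=\|\nabla\log c\|_2^2$ and $Y=\log(|\Omega|^{-1}\int c)-a\ge0$. By (4.1), $|\Omega|a'\ge y-C$. Since $\int c$ is nonincreasing, $|\Omega|Y'\le-y+C$. Applying (2.3) to a multiple of $\log c-a$ gives $Y\le C(1+y)$. Hence $Y$ is bounded and $y\in L^1_{ul}$. Use (4.2) again.

**(III)** We record three inequalities that will be reused at small scales. Let $f$ satisfy $0\le f\le c$ and solve the same equation and boundary condition as $c$. Testing with $f$ and using (2.4) gives, for $r\le1$,

$$\frac d{dt}\|f\|_2^2+\|\nabla f\|_2^2+(2-r^{-2})\|f\|_2^2\le C\big(1+\|\nabla z_r\|_2^2\big).\tag{4.3}$$

Given $\varepsilon>0$, choose $K$ with $\sigma^2\le\varepsilon$ on $[K,\infty)$. Let $\Theta(f)=\int_0^f\min\{\xi,K\}\,d\xi\le Kf$. Testing with $\min\{f,K\}$ gives

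$$\frac d{dt}\int\Theta(f)+\int_{\{f<K\}}|\nabla f|^2\le Km.\tag{4.4}$$

Since $c\ge f$,

$$|S\nabla f|^2\le C\,\mathbf 1_{\{f<K\}}|\nabla f|^2+\varepsilon|\nabla f|^2.\tag{4.5}$$

Now take $f=c$ and $r=1$. For $T_1<T_*$, let $Q<\infty$ be the supremum of $\int_I\|\nabla z_1\|_2^2$ over intervals $I\subset[0,T_1]$ with $|I|\le1$. Inequality (4.3) bounds $\|c\|_2^2$, and then $\int_I\|\nabla c\|_2^2$, by $C(1+Q)$. By (4.2), (4.4) and (4.5),

$$Q\le C_\varepsilon+C\varepsilon Q,$$

with $C$ independent of $\varepsilon$. A small $\varepsilon$ bounds $Q$ independently of $T_1$. ∎

**Lemma 5.** $\sup_{t<T_*}\|u(t)\|_4<\infty$.

*Proof.* By (2.4),

$$\tfrac12\tfrac d{dt}\|u\|_2^2+\|\nabla u\|_2^2\le C\|u\|_{H^1}\big(1+\|\nabla z_1\|_2\big).$$

Lemma 4 and Poincaré's inequality show that $\|u\|_2$ is bounded and $\|\nabla u\|_2^2\in L^1_{ul}$.

Let $\mathcal P$ be the Helmholtz projection, and let $v$ solve $v_t+\mathcal Av=-\mathcal P(n\nabla\phi)$ with $v(0)=u(0)$. Since $D(\mathcal A^{5/8})\subset L^\infty$, duality gives $\|\mathcal A^{-5/8}\mathcal P(n\nabla\phi)\|_2\le Cm$. Therefore

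$$\|\mathcal A^{1/4}v(t)\|_2\le C+C\int_0^t\tau^{-7/8}e^{-\tau/C}\,d\tau\le C .$$

Put $w=u-v$ and $Y=1+\|\mathcal A^{1/4}w\|_2^2$. Test the equation for $w$ with $\mathcal A^{1/2}w$ and use $D(\mathcal A^{1/4})\subset L^4$:

$$\tfrac12Y'+\|\mathcal A^{3/4}w\|_2^2\le\|u\|_4\|\nabla u\|_2\|\mathcal A^{1/2}w\|_4\le CY^{1/2}\|\nabla u\|_2\|\mathcal A^{3/4}w\|_2 .$$

Thus $Y'\le C\|\nabla u\|_2^2Y$. Also $Y\le C(1+\|\nabla u\|_2^2)\in L^1_{ul}$. The uniform Gronwall lemma bounds $Y$, and hence $\|u\|_4$. ∎

Call a positive function $\ell$ an *$R$-weight* if $\ell(y)\le e^{|x-y|/R}\ell(x)$ for all $x,y\in\overline\Omega$. Such a function satisfies $|\nabla\log\ell|\le1/R$.

**Lemma 6.** *Let $\ell$ be an $R$-weight, $R\le1$ and $0<\tau=t-s\le2R^2$. For $p\in\{1,\infty\}$,*

$$\Big\|\frac{U(t,s)v}\ell\Big\|_\infty+\sqrt\tau\,\Big\|\frac{\nabla U(t,s)v}\ell\Big\|_\infty\le C\tau^{-1/p}\Big\|\frac v\ell\Big\|_p.\tag{4.6}$$

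*Moreover,*

$$|U(t,s)v-e^{\tau\Delta}v|\le C\tau^{1/4}\ell\,\|v/\ell\|_\infty.\tag{4.7}$$

*Proof.* For $\tau\le2R^2$, the Gaussian in (2.5) absorbs the factor $e^{|x-y|/R}$. So the usual $L^p$–$L^q$ heat estimates hold in the weighted norms.

Put $G(\tau)=\|\ell^{-1}\nabla U(s+\tau,s)v\|_q$. Suppose $q\ge4/3$ and $d=\frac1p-\frac1q\in[0,\frac12)$. Duhamel's formula and Lemma 5 give

$$G(\tau)\le C\tau^{-1/2-d}\|v/\ell\|_p+C\int_0^\tau(\tau-\tau')^{-3/4}G(\tau')\,d\tau'.$$

The singular Gronwall lemma [He, §7.1] yields $G(\tau)\le C\tau^{-1/2-d}\|v/\ell\|_p$. Inserting this in Duhamel's formula gives

$$\|\ell^{-1}(U(t,s)-e^{\tau\Delta})v\|_q\le C\tau^{1/4-d}\|v/\ell\|_p .$$

The choice $p=q=\infty$ proves (4.7) and the case $p=\infty$ of (4.6). For $p=1$, compose the estimates along the exponents $1,\frac32,3,\infty$. ∎

## 5. A doubling estimate in the singular case

In case (II), $c$ has no a priori positive lower bound. As a substitute, we show that at every scale its local maximum is comparable to its local mean. Define the $R$-weight

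$$\ell_R(x,t)=\max_{y\in\overline\Omega}e^{-|x-y|/R}c(y,t)\ \ge\ c(x,t).$$

**Lemma 7.** *In case (II), for $R\le r_0$, $2r_0^2\le s<T_*$ and $x\in\overline\Omega$,*

$$\ell_R(x,s)\le CR^{-2}\int_{\Omega_{2R}(x)}c(s).$$

*Proof.* Fix $x$. Put $a_R(t)=\langle\log c(t)\rangle_R$ and $y_R(t)=\int\zeta_R^2|\nabla\log c|^2$. Test (4.1) with $\zeta_R^2$. Since $\int|\nabla\zeta_R|^2$, $\int|u|^2$ and $\int g$ are bounded,

$$R^2a_R'\ge y_R/C-C.\tag{5.1}$$

**Step 1: passing to smaller discs.** We claim that, for $L\ge2$ and $LR\le r_0$,

$$a_R(t_2)\ge a_{LR}(t_1)-C_L\qquad\text{if }R^2\le t_2-t_1\le L^2R^2.\tag{5.2}$$

By (2.1), $|a_R-a_{LR}|\le CL\sqrt{y_{LR}}$. With $\vartheta=(t_2-t)/(t_2-t_1)$, inequality (5.1) gives

$$R^2\frac d{dt}\big[\vartheta^2a_{LR}+(1-\vartheta^2)a_R\big]\ge\frac{\vartheta^2y_{LR}}{CL^2}-CL\vartheta\sqrt{y_{LR}}-C\ge-C_L .$$

Integration proves (5.2).

**Step 2: comparing two scales.** Given the pair $(R,s)$ in the statement, fix $T=s+R^2$. We now let $R$ range from its given value up to $r_0$, so only times in $[0,s]$ will occur. Set

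$$M(R)=\ell_R(x,T-R^2),\qquad X(R)=M(R)\,e^{-a_R(T-R^2)}.$$

By Jensen's inequality it suffices to bound $X$.

Let $L\ge2$ be a power of 2, and suppose $LR\le r_0$. Iterating (5.2) with ratio 2 gives

$$a_R(T-R^2)\ge a_{LR}(T-L^2R^2)-C_2\log L.\tag{5.3}$$

Let $t\in I=[T-3R^2,T-2R^2]$. Since $g\ge0$, we have $c(t_2)\le U(t_2,t_1)c(t_1)$ for $t_1<t_2$. So (4.6), with $p=\infty$ and with $p=1$, gives

$$c(y,t)\le CM(LR)e^{|x-y|/(LR)},\qquad M(R)\le CR^{-2}\int e^{-|x-y|/R}c(y,t)\,dy.\tag{5.4}$$

Using the first bound for $|x-y|>LR$ in the second,

$$M(R)\le C_3R^{-2}\int_{\Omega_{LR}(x)}c(t)+C_3e^{-L/4}M(LR)\qquad(t\in I).\tag{5.5}$$

The constants $C_2$ and $C_3$ do not depend on $L$. Fix $L$ so large that $2C_3e^{-L/4}L^{C_2}\le1$.

If $M(R)\le2C_3e^{-L/4}M(LR)$, then (5.3) gives $X(R)\le X(LR)$.

Otherwise, (5.4) and (5.5) show that for every $t\in I$,

$$\int_{\Omega_{LR}(x)}c(t)\ge\frac{R^2M(R)}{2C_3},\qquad c(t)\le C_LM(R)\ \text{ on }\Omega_{LR}(x).$$

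Hence, for some $\kappa=\kappa_L>0$, we have $c(t)\ge\kappa M(R)$ on a subset of $\Omega_{LR}(x)$ of measure at least $\kappa R^2$. Put $Z(t)=\log(\kappa M(R))-a_{LR}(t)$. By (2.1), $Z_+^2\le C_Ly_{LR}$. Then (5.1) gives

$$R^2Z'\le-Z_+^2/C_L+C\qquad\text{on }I .$$

Riccati comparison yields $Z(T-2R^2)\le C_L$, and (5.2) then gives $X(R)\le C_L$.

In both cases,

$$X(R)\le\max\{C_L,X(LR)\}.$$

**Step 3: the largest scale.** It remains to bound $X(R)$ for $r_0/L<R\le r_0$. By (4.6) and Lemma 4,

$$M(R)\le C\int c(T-2R^2)\le Ce^{a(T-2R^2)}.$$

The global mean satisfies $|\Omega|a'\ge\|\nabla\log c\|_2^2-C$ and $|a_R-a|\le C\|\nabla\log c\|_2$. The argument of Step 1, with $a$ in place of $a_{LR}$, gives $a_R(T-R^2)\ge a(T-2R^2)-C$. Hence $X(R)\le C$. ∎

## 6. The drift at every scale

**Proposition 8.** *In each case there are $r_1\in(0,r_0/2]$ and $C$ such that the following hold for $\tau_0\le T<T_*$ and $0<r\le r_1$.*

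*(a)* $\displaystyle\int_{T-r^2}^T\int\big(|S\nabla c|-C/r\big)_+^2\le Cr^2.$

*(b) If $n\le r^{-2}$ on $\Omega\times[T-4r^2,T]$, then $|\nabla c|+|S\nabla c|\le C/r$ at time $T$. In case (II), also $|\nabla\log c(T)|\le C/r$.*

*Proof.* Put $R=2r$ and $s=T-R^2$. In each case we compare $c$ with the solution $\bar c$ obtained by deleting $n$ from the signal equation after time $s$. We will have

$$|\nabla\bar c|\le C\ell/r\qquad\text{on }[s+r^2,T],\tag{6.1}$$

where $\ell=1$ in (I) and (III), and $\ell=\ell_R(\cdot,s)$ in (II).

**Part (a), case (I).** Here $\bar c(t)=\gamma+U(t,s)(c(s)-\gamma)$, and (6.1) follows from (4.6). The difference $f=\bar c-c$ is bounded and solves

$$f_t+u\cdot\nabla f=\Delta f+nk(c),\qquad f(s)=0,\tag{6.2}$$

with homogeneous boundary conditions. Testing with $f$ gives $\int_s^T\|\nabla f\|_2^2\le Cmr^2$. Since $S$ is bounded, (a) follows.

**Part (a), case (II).** Here $\bar c(t)=U(t,s)c(s)$. By (4.6), we have (6.1) and $c\le\bar c\le C\ell$ on $[s,T]$. The lower bound for the Neumann kernel, Lemma 7 and (4.7) give $\bar c\ge(C^{-1}-CR^{1/2})\ell$ on $[s+r^2,T]$. So if $r_1$ is small, there is $\kappa>0$ with

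$$\bar c\ge2\kappa\ell\qquad\text{on }[s+r^2,T].\tag{6.3}$$

The function $f=\bar c-c$ solves (6.2), with $0\le f\le C\ell$ and $nk(c)\le Cn\ell$. Testing with $f/\ell^2$ and using Young's inequality,

$$\frac d{dt}\int\frac{f^2}{\ell^2}+\int\frac{|\nabla f|^2}{\ell^2}\le\frac C{r^2}\int\frac{f^2}{\ell^2}+C\|u\|_2^2+Cm .$$

Therefore

$$\sup_{[s,T]}\int\frac{f^2}{\ell^2}+\int_s^T\int\frac{|\nabla f|^2}{\ell^2}\le Cr^2.\tag{6.4}$$

For $t\ge s+r^2$ let $H(t)=\{c(t)<\kappa\ell\}$. Outside $H$,

$$|\nabla\log c|\le C/r+C|\nabla f|/\ell .$$

In view of (6.4), it remains to prove

$$\int_{T-r^2}^TD\,dt\le Cr^2,\qquad\text{where }D(t)=\int_{H(t)}|\nabla\log c|^2.\tag{6.5}$$

On $H$ we have $f\ge\kappa\ell$ by (6.3). So (6.4) gives $|H|\le Cr^2$. Put

$$\varphi=\big(\log(\kappa\ell/c)\big)_+,\qquad B(\varphi)=\int_0^\varphi\min\{\xi,1\}\,d\xi,\qquad Y=r^{-2}\int B(\varphi).$$

Test (4.1) with $-\min\{\varphi,1\}$. On $H$ we have $\nabla\varphi=\nabla\log\ell-\nabla\log c$ and $\mathbf 1_{\{\varphi<1\}}+\min\{\varphi,1\}\ge1$. Hence

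$$r^2Y'\le-D+\int_H\big(R^{-1}+|u|\big)|\nabla\log c|+\int g\le-\tfrac12D+C.\tag{6.6}$$

The function $\varphi$ vanishes outside $H$. The embedding $W^{1,1}\subset L^2$ therefore gives $\|\varphi\|_2\le Cr(\|\nabla\varphi\|_2+\|\varphi\|_2)$. For small $r_1$ the last term is absorbed, and

$$Y\le r^{-2}|H|^{1/2}\|\varphi\|_2\le C\|\nabla\varphi\|_2\le C\big(1+\sqrt D\big).$$

Thus $r^2Y'\le-Y^2/C+C$. Riccati comparison gives $Y(T-r^2)\le C$. Integrating (6.6) now proves (6.5).

**Part (a), case (III).** Here $\bar c(t)=e^{-(t-s)}U(t,s)c(s)$. With $s_0=T-\tau_0$,

$$\bar c(t)=e^{-(t-s_0)}U(t,s_0)c(s_0)+\int_{s_0}^se^{-(t-t')}U(t,t')n(t')\,dt'.$$

The $L^1$ bounds for $c$ and $n$, together with (4.6), give

$$\|\nabla\bar c(t)\|_\infty\le C+C\int_{s_0}^s(t-t')^{-3/2}dt'\le C(t-s)^{-1/2}.$$

This proves (6.1).

Put $f=c-\bar c$. Then $0\le f\le c$ and $f(s)=0$, and $f$ satisfies (4.3)–(4.5). For fixed $r$ and $T_1\in[\tau_0,T_*)$, let

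$$Q=\sup_{r^2\le T'\le T_1}\int_{T'-r^2}^{T'}\|\nabla z_r\|_2^2<\infty .$$

If $\tau_0\le T\le T_1$, then (4.3) and Gronwall's lemma give $\int_s^T\|\nabla f\|_2^2\le C(r^2+Q)$. By (4.4) and (4.5),

$$\int_s^T\int|S\nabla f|^2\le C_\varepsilon r^2+C\varepsilon Q,\tag{6.7}$$

with $C$ independent of $\varepsilon$. On $[T-r^2,T]$, (6.1) gives $\theta_r^2|S\nabla c|^2\le Cn+2|S\nabla f|^2$. So (4.2) yields

$$\int_{T-r^2}^T\|\nabla z_r\|_2^2\le C_\varepsilon r^2+C\varepsilon Q .$$

For $T'\le\tau_0$ the corresponding integral is at most $Cr^2$, because $\nabla n$ is bounded on $[0,\tau_0]$. Taking the supremum and fixing a small $\varepsilon$ gives $Q\le Cr^2$, independently of $T_1$. Now (6.1) and (6.7) prove (a).

**Part (b).** In each case, $f(T)=\int_s^TU(T,t)G(t)\,dt$ with $|G|\le Cn\ell\le Cr^{-2}\ell$. By (4.6), $|\nabla f(T)|\le C\ell/r$. Together with (6.1), this gives $|\nabla c(T)|\le C\ell/r$, which settles (I) and (III).

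In (II), $\ell$ is bounded and $g\le Cr^{-2}$ on $[s,T]$. Comparison and (6.3) give $c(T)\ge e^{-C}\bar c(T)\ge\ell/C$. Hence $|\nabla\log c(T)|\le C/r$. ∎

## 7. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** By Proposition 8(a) and the bound on $\|u\|_2$, the drift $b=u+S\nabla c$ satisfies (1.3) with one constant $E$ for all $T\in[\tau_0,T_*)$. On $[0,\tau_0]$, $n$ is bounded. So by Theorem 3, for each $\varepsilon>0$ there is $\lambda_\varepsilon$ with

$$\int\big(n(t)-\lambda_\varepsilon\big)_+\le\varepsilon\qquad\text{for all }t\in[0,T_*).\tag{7.1}$$

Fix $T_1\in(\tau_0,T_*)$ and put

$$N=\max\Big\{r_1^{-2},\ \sup_{t\le T_1}\|n(t)\|_\infty\Big\}.$$

Proposition 8(b) with $r=N^{-1/2}$, and regularity on $[0,\tau_0]$, give $|S\nabla c|\le C\sqrt N$ on $[0,T_1]$.

Let $t\in[\tau_0,T_1]$ and $\tau=\vartheta/N$, where $0<\vartheta<1$. By (2.5), (2.6), (7.1) and Lemma 5,

$$\|n(t)\|_\infty\le\lambda_\varepsilon+\frac{C\varepsilon}\tau+CN\big(\sqrt{\tau N}+\tau^{1/4}\big)\le\lambda_\varepsilon+CN\Big(\frac\varepsilon\vartheta+\vartheta^{1/4}\Big).$$

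Choose $\vartheta$ and then $\varepsilon$ so that the last term is at most $N/2$. Then

$$N\le\max\Big\{r_1^{-2},\ \sup_{t\le\tau_0}\|n(t)\|_\infty,\ 2\lambda_\varepsilon\Big\},$$

and this bound does not depend on $T_1$.

So $n$ is bounded on $[0,T_*)$. Proposition 8(b) bounds $\nabla c$, and also $\nabla\log c$ in case (II). Since $\int c$ is bounded, $c$ is bounded in $W^{1,\infty}$. The velocity solves the two-dimensional Navier–Stokes equations with a bounded force, so it is bounded in $D(\mathcal A^\alpha)$ by the classical theory.

Finally, $c\ge e^{-Ct}\min c(0)$ in (II), and $c\ge c_*$ in (III). The continuation criterion of Section 4 gives $T_*=\infty$. ∎

**Proof of Theorem 2.** Suppose $T_*<\infty$, and allow constants to depend on $T_*$. We follow case (I) with $\gamma=0$.

The inequalities of Section 2 and the proof of Theorem 3 hold on $\mathbb R^2$. Conservation of mass, and (2.2) with $\zeta=1$, follow by using cutoffs $\zeta_\rho$ and letting $\rho\to\infty$. The error terms vanish because $\|\nabla\zeta_\rho\|_2$ is bounded, $\nabla\zeta_\rho$ is supported outside $B_\rho$, and the fluxes lie in $L^2$.

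Lemma 4 holds since $c\in L^2$. In Lemma 5, use powers of $1+\mathcal A$, and replace Poincaré's inequality by Gronwall's lemma on $[0,T_*)$. This bounds $u$ in $L^2\cap L^4$. Lemma 6, case (I) of Proposition 8 and the bound for $N$ above are unchanged.

Hence $\sup_{t<T_*}\|\nabla c(t)\|_\infty<\infty$. But [CKL, Theorem 2] states that $\int_0^{T_*}\|\nabla c\|_\infty^2\,dt=\infty$ whenever $T_*<\infty$. This contradiction proves the theorem. ∎
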